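\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}

\begin{document}

\title{\Large Linear-Time Recognition of Probe Interval Graphs\\ When the Partition Is Not Given}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is a probe interval graph if it can be made into an interval graph by adding edges inside some independent set, whose members are called non-probes. McConnell and Nussbaum recognize these graphs in linear time when the non-probes are part of the input. When they are not, the problem was known to be solvable in polynomial time. We solve it in linear time. The algorithm finds a set of non-probes and a model, and it allows the roles of any subset of the vertices to be prescribed. As part of the algorithm, we reduce the existence of a model to separate conditions on the nodes and subranges of one PQ tree, and show that these conditions form a Boolean formula of bounded treewidth.
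\end{abstract}

\section{Introduction}

An {\em interval model} of a graph assigns an interval to each vertex so that two vertices are adjacent exactly when their intervals meet. Booth and Lueker showed how to find one in linear time~\cite{BL}. Probe interval graphs, which Zhang introduced for the physical mapping of DNA~\cite{Zhang,MWZ}, allow some intersections to go unrecorded. The vertices are divided into a set $P$ of {\em probes} and an independent set $N$ of {\em non-probes}. In a {\em probe interval model}, or simply a {\em model}, two vertices that are not both non-probes are adjacent exactly when their intervals meet. A graph is a {\em probe interval graph} if it has a model for some partition $(P,N)$.

Most work on recognition has assumed that the partition is given. For a graph with $n$ vertices and $m$ edges, Johnson and Spinrad obtained an $O(n^2)$ bound~\cite{JS}, McConnell and Spinrad improved it to $O(n+m\log n)$~\cite{MS}, and McConnell and Nussbaum reached $O(n+m)$~\cite{MN}.

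Less is known when the input is only a graph. Chang, Kloks, Liu and Peng proved that the problem is polynomial~\cite{CKLP}. To our knowledge their result has not been improved; it is the one reported in the recent account of Grippo and Lin~\cite{GL}. Brown, Busch and Isaak gave a linear-time algorithm for bipartite graphs~\cite{BBI}. For the larger class of chordal probe graphs, Berry, Golumbic and Lipshteyn gave an $O(m^2)$ algorithm~\cite{BGL}.

In this paper we remove the assumption that the partition is given, at no asymptotic cost. Given a graph $G$ and disjoint vertex sets $P_0,N_0$, we decide in deterministic $O(n+m)$ time whether $G$ has a model with $P_0\subseteq P$ and $N_0\subseteq N$, and we construct one if it does (Theorem~\ref{thm:main}). The case $P_0=N_0=\emptyset$ is recognition of the class. The case where $P_0\cup N_0$ contains every vertex is the recognition theorem of~\cite{MN}, which we use as a subroutine. The bound is optimal, but its constant is large, because we call a general algorithm for graphs of bounded treewidth.

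Several ingredients come from earlier work. Joining non-probes that have two nonadjacent common neighbors is Zhang's idea~\cite{Zhang,MWZ}. That simplicial non-probes need separate treatment was recognized in~\cite{Uehara,MN}, and our taut models are adapted from~\cite{MN}. Two-coloring chordless cycles to constrain an unknown partition is the approach of~\cite{BGL}.

\section{Preliminaries}

\subsection{Notation and tools}

We work on the RAM. We write $N(v)$ for the open neighborhood of $v$, and $Z+x$ for $Z\cup\{x\}$. A {\em clique} need not be maximal. A vertex is {\em simplicial} if its neighborhood is a clique. A {\em hole} is an induced cycle on at least four vertices. Adjacency and membership queries are asked in batches and answered by radix sorting, in constant amortized time each.

We use the following results.
\begin{enumerate}
\item Given $G$ and a partition, one can find a model or determine that there is none in $O(n+m)$ time~\cite{MN}.
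\item Given a sparse 0-1 matrix, one can determine in linear time whether its columns can be ordered so that the 1's in each row are consecutive, and if so build its {\em PQ tree}~\cite{BL}. These {\em consecutive-ones orderings} are the leaf orders obtained by permuting the children of P nodes and reversing the children of Q nodes. We identify a node with its set of leaves. A nonempty set that is consecutive in all these orderings is a node or a union of consecutive children of a Q node. An interval model of a graph gives a consecutive-ones ordering of its maximal cliques.
\item A lexicographic breadth-first search order $<$ takes linear time to find~\cite{RTL}. If $a<v$ and some vertex before $a$ is adjacent to exactly one of $a$ and $v$, then the first such vertex is adjacent to $a$.
\item The {\em incidence graph} of a CNF formula joins each clause to its variables. If it has treewidth at most a fixed constant, a satisfying assignment can be found, or shown not to exist, in linear time. One applies Bodlaender's algorithm~\cite{Bod} and then dynamic programming~\cite{SS}.
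\end{enumerate}

If $N_0$ is not independent we reject. Otherwise we add the neighbors of $N_0$ to $P_0$ and disregard $N_0$. This is harmless, since a vertex whose neighbors are all probes can be made a non-probe at the end without changing the model. A {\em solution} is a partition with $P_0\subseteq P$ that has a model.

{\em Until the proof of Theorem~\ref{thm:main}, we assume that a solution exists} and that $G$ has an edge. The words probe and non-probe refer to an arbitrary solution unless we say otherwise.

\subsection{Models}

Intervals are closed, with endpoints $\ell(v)$ and $r(v)$. A model is {\em taut} if the probes have distinct endpoints, each simplicial non-probe is a point that is not one of these endpoints, and each other non-probe $x$ has the interval
\[ \big[\min\nolimits_{p\in N(x)} r(p),\ \max\nolimits_{p\in N(x)} \ell(p)\big]. \]
Any model can be made taut by separating its endpoints and shrinking its non-probes. The next lemma is essentially in~\cite{Zhang,MWZ}.

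\begin{lemma}\label{lem:holes}
Every hole has four vertices, which alternate between probes and non-probes. In a taut model, two non-simplicial non-probes intersect if and only if they lie on a common hole.
\end{lemma}
\begin{proof}
The intervals of a hole represent a 2-connected chordal graph in which each probe has degree two. The two neighbors of a probe therefore intersect, so they are non-probes. Thus the hole alternates. Its probes are disjoint, and each of its non-probes meets two probes that are consecutive on the line, so it has only two probes.

Two non-probes on a hole both cover the gap between its probes. Conversely, if two non-simplicial non-probes intersect, their intersection is $[r(p),\ell(q)]$ for probes $p,q$. These are nonadjacent common neighbors.
\end{proof}

\section{Overview}

A solution needs non-probes for two reasons. Every hole must contain two of them. Also, a simplicial vertex may have to lie inside the interval of a vertex that is not its neighbor, in which case both are non-probes.

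Section~\ref{sect:holes} deals with the holes. They determine a set $F$ of vertices that must be non-probes. The remaining holes form bipartite {\em pieces}, each of which has a bounded interface with the rest of $G$.

Section~\ref{sect:H} contracts the pieces and removes simplicial vertices. This gives an interval graph $H$ that does not depend on the solution. Each removed vertex becomes a {\em demand} for a point at which a given set of intervals is present and all other intervals present are non-probes.

Section~\ref{sect:local} shows that the demands can be met if and only if certain {\em local problems} on the PQ tree of $H$ are solvable. Section~\ref{sect:sites} finds the local problems that need a non-probe. Each of them forces all but a bounded number of the vertices that span it to be probes. Section~\ref{sect:final} deduces that the remaining choices are described by a formula of bounded treewidth.

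\section{Initial steps and observations}\label{sect:holes}

\subsection{Finding the simplicial vertices and the clusters}

Fix a lexicographic breadth-first search order. Let $E(v)$ be the set of neighbors of $v$ that precede it, and let $p(v)$ be the last of them. Let $J(v)$ be the set of vertices of $E(v)$ that are nonadjacent to another vertex of $E(v)$. The next proof is the classical one for chordal graphs (see~\cite{Gol}).

\begin{lemma}\label{lem:lex}
Let $c<a$ be nonadjacent members of $E(v)$, and let $o$ be the first vertex adjacent to exactly one of $a,v$. Then $o<c$, and $(v,a,o,c)$ is a hole.
\end{lemma}
\begin{proof}
Start with $y_0=v$, $y_1=a$, $y_2=c$. Suppose $y_0>\dots>y_i$ are defined, and $y_i$ is adjacent to $y_{i-2}$ but not to $y_{i-1}$. Let $y_{i+1}$ be the first vertex that distinguishes $y_{i-1}$ from $y_{i-2}$. It is adjacent to $y_{i-1}$ and precedes $y_i$. Since it precedes $y_3,\dots,y_i$, it distinguishes no two of $y_0,\dots,y_{i-2}$, so it is adjacent to none of them. If it is adjacent to $y_i$, then $y_0,\dots,y_{i+1}$ induce a hole. Otherwise we continue. The process must stop, and by Lemma~\ref{lem:holes} it stops at $y_3=o$.
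\end{proof}

Call $v$ {\em exposed} if $p(v)\in J(v)$. For exposed $v$, let $I(v)$ consist of $p(v)$ and its non-neighbors in $E(v)$, and let $o(v)$ be the first vertex that distinguishes $p(v)$ from $v$. By Lemma~\ref{lem:lex}, $o(v)$ is adjacent to all of $I(v)$. For other $v$, let $I(v)=E(v)\cap I(p(v))$, or $\emptyset$ if $E(v)$ is empty.

These sets take linear time to compute, by handling together the vertices with the same $p(v)$. We find $o(v)$ in $O(|E(v)|)$ time by comparing the sorted lists $E(v)$ and $E(p(v))$.

\begin{lemma}\label{lem:J}
Suppose $J(v)\ne\emptyset$.
\begin{enumerate}
\item[(a)] If $v$ is a non-probe, then $v$ is exposed, and some non-probe $v^*<v$ is adjacent to all of $E(v)$.
\item[(b)] If $v$ is a probe, then $J(v)$ consists of non-probes, $I(v)=J(v)$, and $J(v)\subseteq I(w)$ for some exposed probe $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) All of $E(v)$ are probes. If $v$ were not exposed, Lemma~\ref{lem:lex} applied to $p(v)$ would give a hole with adjacent probes. Choose members of $E(v)$ with the leftmost right endpoint and the rightmost left endpoint. They are nonadjacent, and Lemma~\ref{lem:lex} gives an earlier non-probe $v^*$ adjacent to both. It meets every member of $E(v)$.

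(b) By Lemmas~\ref{lem:holes} and~\ref{lem:lex}, $J(v)$ consists of non-probes, so it is independent. This settles the case where $v$ is exposed. Otherwise $p(v)$ is a probe with $J(v)\subseteq J(p(v))$. By induction $I(p(v))=J(p(v))$. This set is independent, so it meets $E(v)$ in exactly $J(v)$.
\end{proof}

\begin{lemma}
The simplicial vertices can be found in linear time.
\end{lemma}
\begin{proof}
To test whether a set $Q$ is a clique, check that its last two vertices are adjacent to all its other vertices. For each $w$ of these two, if $|Q\cap I(w)|\ge2$, also check that some two members of $Q\cap I(w)$, chosen arbitrarily, are adjacent. A clique passes. If $Q$ passes the first check, one of its last two vertices is a probe $w$. Any nonadjacent pair in $Q$ then lies in the independent set $J(w)=I(w)$, and the second check fails. The test uses $O(|Q|)$ queries.
\end{proof}

Consider the edges from $v$ and $o(v)$ to $I(v)$, over all exposed $v$. Call the vertex set of a component of this subgraph a {\em cluster}. Each of these edges lies on a hole, so a cluster has two {\em sides}. In every solution, one side consists of probes and the other of non-probes.

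\begin{lemma}\label{lem:cluster}
The two non-probes of a hole lie in the same cluster.
\end{lemma}
\begin{proof}
Use induction on the last vertex $v$ of the hole. If $v$ is a probe, apply Lemma~\ref{lem:J}(b). Otherwise let $x$ be the other non-probe. Each of $x$ and $o(v)$ is adjacent to a nonadjacent pair in $E(v)$. So each equals $v^*$ or lies with $v^*$ on a hole whose vertices precede $v$. Hence $x$, $v^*$, $o(v)$ and $v$ lie in one cluster.
\end{proof}

\subsection{Finding $F$ and the pieces}

Let $B$ be a cluster with sides $X$ and $Y$. We apply three tests, each also with $X$ and $Y$ exchanged. A test may {\em rule out} a side, meaning that it consists of probes in every solution. As soon as this happens, we put the opposite side into $F$ and are done with $B$.

\medskip\noindent{\bf Test 1.} Rule out $X$ if it meets $P_0$, or if $G[B]$ has no model with non-probe set $X$.

\medskip If $B$ survives, then $G[B]$ is bipartite. The two models give {\em convex orders} of $X$ and $Y$, in which every neighborhood in $G[B]$ is consecutive.

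\medskip\noindent{\bf Test 2.} Rule out $X$ if there is a hole $(u,y,x,y')$ with $x\in X$, $y,y'\in Y$ and $u\notin B$.

\medskip This is valid because, if $x$ were a non-probe, Lemma~\ref{lem:cluster} would put $u$ in $B$. To perform the test for $u$, sweep the intervals $N(y)\cap X$ for $y\in N(u)\cap Y$. Count the positions covered at least twice, and count how many of these are neighbors of $u$. After one global radix sort, this takes $O(|N(u)\cap B|)$ time.

\begin{lemma}\label{lem:inside}
If $B$ survives Tests 1 and 2, every hole whose non-probes lie in $B$ is contained in $B$.
\end{lemma}
\begin{proof}
Let $Y$ be the non-probe side. No hole has exactly three vertices in $B$. Suppose $(y,u,y',u')$ is a hole with $y,y'\in Y$ and $u,u'\notin B$.

There are two vertices of $Y$ that are adjacent to $u$, to $u'$, and to two vertices $x,x'\in X$. Indeed, if the last vertex of the hole is a probe, take $y,y'$ and $\{x,x'\}=\{w,o(w)\}$, with $w$ as in Lemma~\ref{lem:J}(b). If it is $y$, take $y,y^*$ and two vertices of $I(y)$.

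By Test 2, both $u$ and $u'$ are adjacent to $x$ and $x'$. Then $(u,x,u',x')$ is a hole of probes, which is impossible.
\end{proof}

Call two holes of $G[B]$ {\em linked} if they share two nonadjacent vertices. A {\em piece} is the vertex set of a class of the transitive closure of this relation. Take any convex order $x_1,x_2,\dots$ of $X$, and let $Y_i=N(x_i)\cap N(x_{i+1})\cap Y$. A hole $(x_s,y,x_t,y')$ with $s<t$ is linked to $(x_i,y,x_{i+1},y')$ for $s\le i<t$. It follows that the pieces are the sets
\[ \{x_s,\dots,x_t\}\cup Y_s\cup\dots\cup Y_{t-1}, \]
where $[s,t]$, with $s<t$, is maximal such that $|Y_i|\ge2$ for $s\le i<t$ and $|Y_{i-1}\cap Y_i|\ge2$ for $s<i<t$. So the pieces can be listed in linear time, an edge lies in at most two of them, and no two of them share a nonadjacent pair.

For a piece $A$, let $U(A)$ be the set of vertices adjacent to all of $A$. A {\em portal} is a vertex of $A$ with a neighbor outside $A\cup U(A)$. In a taut model, renumber the probes of $A$ as $x_1,\dots,x_k$ from left to right. The {\em zone} of $A$ is $[r(x_1),\ell(x_k)]$.

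\begin{lemma}\label{lem:zone}
In a taut model of any solution:
\begin{enumerate}
\item[(a)] The members of $U(A)$ are probes that contain the zone in their interior. Any other vertex outside $A$ that meets the zone is a simplicial non-probe with neighborhood $U(A)$ or $U(A)+x_i$.
\item[(b)] At most one non-probe of $A$ extends beyond each end of the zone. The non-probe portals are those that extend beyond an end.
\item[(c)] The zones of distinct pieces are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the non-probe side. The model orders $X$ convexly, so the description above applies.

(a) A member of $U(A)$ is adjacent to a non-probe and meets $x_1$ and $x_k$, which proves the first claim. Every point of the zone is covered by two members of some $Y_i$. A probe $u\notin A$ that meets the zone is outside $B$ and is adjacent to two such members. By Test 2 it is adjacent to $x_i$ and $x_{i+1}$, hence to all of $Y_i$, hence to two members of each neighboring $Y_{i\pm1}$ of the piece. Continuing, $u\in U(A)$. This also gives the claim about simplicial non-probes.

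A non-simplicial non-probe that meets the zone lies in $Y$, by Lemmas~\ref{lem:holes} and~\ref{lem:cluster}. Its intersection with the zone runs from a right endpoint of a probe to a left endpoint of a probe. So it meets two of the $x_i$ and belongs to $A$.

(b) The second claim follows from (a) and tautness. If $y,y'\in A\cap Y$ both extend beyond the left end, they have a common neighbor $u$ to the left of the zone. Both meet $x_1$ and $x_2$. By Lemma~\ref{lem:inside}, the hole $(u,y,x_2,y')$ lies in $B$. It is linked to $(x_1,y,x_2,y')$, so $u\in A$, a contradiction.

(c) If two zones meet, their intersection begins at $r(x)$ for a probe $x$, which belongs to both pieces by (a). Both pieces then contain the holes on $x$ and its successor in $X$, so they are equal.
\end{proof}

By (a) and (b), a vertex adjacent to two vertices on one side of $A$ and one on the other belongs to $U(A)$. We can therefore find $U(A)$ by scanning the neighbors of the last vertex of $A\cap X$ in a convex order. No vertex is last in two pieces, so this takes linear time in all. The portals are then recognized by their degrees. Part (b) justifies the final test.

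\medskip\noindent{\bf Test 3.} Rule out $X$ if some piece has three or more portals in $X$.

\medskip From now on, pieces belong to clusters that survive all three tests. Each has at most four portals.

A vertex $v\in A$ that lies in another piece $A'$, or in $U(A')$, is a portal of $A$. In the first case, $v$ has two nonadjacent neighbors in $A'$, and they are not both in $A$. In the second case, if $A'\subseteq A\cup U(A)$, then a hole of $A'$ lies in $A$ and forms a triangle with $v$, although $G[A]$ is bipartite.

Call a portal {\em long} if it is the only portal on its side of $A$ and is adjacent to the whole of the other side of $A$.

\begin{definition}
An {\em arrangement} of $A$ is a choice of non-probe side together with two cliques $L_1,L_2$ of portals, such that $L_1\cap L_2$ is the set of long non-probe portals, and $G[A]$ has a model inside $[0,1]$ in which exactly the members of $L_1$ contain $0$ and exactly the members of $L_2$ contain $1$.
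\end{definition}

There are $O(1)$ candidates for an arrangement, and each can be tested with~\cite{MN}. Add to $G[A]$ a probe $q$ adjacent to all of $A$. For $e=1,2$, add a probe $q_e$ adjacent to $L_e+q$, and a probe adjacent only to $q_e$. In a model of this graph, $q_1$ and $q_2$ cover opposite ends of $q$, and the stretch between them gives the required model. The converse is clear.

\section{Finding the interval graph $H$}\label{sect:H}

Add to $P_0$ all neighbors of $F$ and all sets $U(A)$. Also add each simplicial vertex that has a simplicial neighbor. Two such neighbors are twins, and a non-probe can be given the interval of its twin, so a solution still exists. After these additions, the only members of a piece in $P_0$ are portals. Call the simplicial vertices outside $P_0$ {\em soft}. They form an independent set.

Obtain $G_1$ from $G$ as follows. Delete the soft vertices. In each piece $A$, delete the non-portals, and make the portals and two new vertices $g_1,g_2$ into a clique adjacent to all of $U(A)$. Put the new vertices in $P_0$. Obtain $H$ from $G_1$ by joining any two vertices of $F$ that lie on a common hole of $G_1$. We never list the edges of $H$. Its vertices are called {\em rows}, and its maximal cliques are called {\em columns}.

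\begin{lemma}\label{lem:H}
$H$ is an interval graph. Its columns have total size $O(n+m)$ and can be found in linear time. Each piece $A$ has a column $C(A)$ consisting of $U(A)$, its portals, and $g_1,g_2$. Two portals of $A$ that are nonadjacent in $G$ share no other column.
\end{lemma}
\begin{proof}
Take a taut model of a solution and delete the soft vertices and non-portals. Add the zone of each piece to the intervals of its portals, and assign the zone to its $g_1$ and $g_2$. Call this the {\em contracted model}.

By Lemmas~\ref{lem:holes}, \ref{lem:cluster} and~\ref{lem:inside}, two non-simplicial non-probes intersected only if both were in $F$ or in one piece. With Lemma~\ref{lem:zone}, this shows that the contracted model is a model of $G_1$ with non-probe set $F$. No vertex of $F$ meets a zone, so holes through $F$ survive in $G_1$. The contracted model is therefore an interval model of $H$. Nonadjacent portals of $A$ meet in it only within the zone of $A$, which gives the claims about $C(A)$.

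To compute the columns, apply~\cite{MN} to $G_1$ with non-probe set $F$, and make the model taut. By Lemma~\ref{lem:holes} it represents $H$. Every left endpoint in it is an endpoint of a probe of $G_1$, so each column is the set of intervals at an endpoint of such a probe. The total size is thus at most twice the sum of the sizes of the closed neighborhoods in $G_1$, which is $O(n+m)$.
\end{proof}

In a column that meets $F$, every other row is in $P_0$. A column that avoids $F$ and is not of the form $C(A)$ is a clique of $G$; call it {\em ordinary}.

\begin{definition}
A {\em state} consists of a set $N\supseteq F$ of rows that avoids $P_0$ and is independent in $G$, and an arrangement of each piece whose non-probe portals are exactly its portals in $N$.
\end{definition}

When a state is understood, the non-probes are the rows in $N$, and $Z^\circ$ denotes $Z\setminus N$. A state has the following {\em demands}. Each is a clique $Z$ of $H$ with an {\em envelope} $\env(Z)\supseteq Z$.
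\begin{itemize}
\item Each soft vertex $z$ gives a {\em real demand} $Z=N(z)$, with $\env(Z)=Z\cup N$. There are two exceptions. We omit demands equal to some $U(A)$. Also, a demand $U(A)+x$, where $x$ is a portal of $A$, is called {\em light} if $C(A)$ is the only column containing it, and we omit it when $x$ is a probe.
\item Each piece gives two {\em guards} $D_e=(U(A)\cup L_e)+g_e$, for $e=1,2$, with $\env(D_e)=D_e$.
\end{itemize}
Two demands are {\em compatible} if one is contained in the envelope of the other. Real demands $Z,W$ are compatible exactly when $Z^\circ$ and $W^\circ$ are nested. A real demand is compatible with a guard exactly when it is a subset of the guard. The two guards of a piece are incompatible.

In a consecutive-ones ordering, each column has a left and a right {\em flank}. The {\em separator} of a flank is the intersection of the column with its neighbor on that side, and is empty if there is no neighbor.

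\begin{definition}
A {\em layout} of a state is a consecutive-ones ordering of the columns, together with an assignment of each demand $Z$ to a flank of a column containing $Z$. The separator of that flank must be contained in $\env(Z)$, and demands on the same flank must be compatible.
\end{definition}

Real demands avoid $F$, and each flank of $C(A)$ carries one guard. With Lemma~\ref{lem:H}, this gives a fact that we use repeatedly.
\begin{quote}
$(\dagger)$ A separator contains at most one non-probe outside $F$. The real demands on one flank contain at most one non-probe among them.
\end{quote}

\begin{lemma}\label{lem:layout}
Some state has a layout. Given any state that has a layout, we can find a solution in linear time.
\end{lemma}
\begin{proof}
Take a taut model of a solution, let $N$ be its set of non-probe rows, and order the columns by the contracted model. Between consecutive columns, all right endpoints precede all left endpoints. So each point of the line can be assigned to a flank in such a way that the sets of rows covering the points of one flank are nested, and lie between its separator and its column.

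For each soft $z$, choose a point common to $z$ and its neighbors. The rows covering it form a set between $N(z)$ and $N(z)\cup N$. If the point is in a zone and the demand is not omitted, then by Lemma~\ref{lem:zone} the demand is $U(A)+x_1$ or $U(A)+x_k$, and we move the point just outside the corresponding end of the zone. Assign each real demand to the flank of its point.

Let $L_1$ and $L_2$ be the sets of portals that extend beyond the left and right ends of the zone. Restrict the original model of $A$ to a slight enlargement of the zone, shorten $x_1$ and $x_k$ if they are not portals, and stretch a long non-probe portal to both ends, adding it to both sets. By Lemma~\ref{lem:zone}(b) this is an arrangement. Putting its guards on the two flanks of $C(A)$ completes a layout.

Conversely, given a state with a layout, take as non-probes the set $N$, the chosen side of each piece, and the soft vertices with no neighbor in $N$. This set is independent and avoids $P_0$, and we do not need the layout to compute it. We show that it has a model.

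Place the columns on the line in order. On each flank, going outward, place its guard, if it has one, and then its real demands in decreasing order of $|Z^\circ|$. Give each row the convex hull of the columns and demands that contain it. A row covering the point of a demand $Z$ lies in $Z$, in a demand farther out on that flank, or in the separator. So it lies in $\env(Z)$ and in the column of the flank. In particular, the intervals form an interval model of $H$.

Put each soft $z$ at the point of its demand. If $z$ is a non-probe, the probes there are exactly $N(z)$. Otherwise $N(z)$ contains a non-probe. No second non-probe covers the point, because the column is ordinary or the point lies beyond a guard. So the rows there are exactly $N(z)$.

Finally, between the guards of each piece $A$, replace the portals and $g_1,g_2$ by the model of its arrangement. Exactly the portals in $L_e$ cover the point of $D_e$, so the intervals join up, and all of $U(A)$ covers the inserted stretch. An omitted demand $U(A)$ is met between two probes of $A$. An omitted demand $U(A)+x$ is met at a point of $x$ in the inserted stretch.
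\end{proof}

\section{The local problems}\label{sect:local}

Build the PQ tree of the columns, treating nodes with two children as P nodes. A {\em run} is a union of at least two, but not all, consecutive children of a Q node. For a clique $Z$, the set $R(Z)$ of columns containing it is consecutive in every ordering, so it is a node or a run. A {\em range} is a node, or a run equal to $R(Z)$ for a real demand $Z$. The ranges do not depend on the state, because $R(Z)$ is a leaf when $Z$ is light.

Let $K(\rho)$ be the intersection of the columns of a range $\rho$. We say that its rows {\em span} $\rho$. A row that occurs both inside and outside a node spans that node. We associate the following objects with $\rho$.
\begin{itemize}
\item Its {\em parts} are the children of which it is the union. Its {\em inner separators} are the sets $K(\sigma)\cap K(\sigma')$ for adjacent parts $\sigma,\sigma'$. At a P node they all equal $K(\rho)$. A leaf has none.
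\item It has two {\em ends}, numbered 1 and 2, with {\em outer separators} $S_1,S_2$. If $\rho$ is a child or a run of a Q node, $S_e$ is the inner separator of that Q node at end $e$ of $\rho$, or $\emptyset$ if $\rho$ includes the last child in that direction. If $\rho$ is a child of a P node $\pi$, then $S_1=K(\pi)$ and $S_2=\emptyset$. At the root both are empty.
\item Its {\em members} are the demands $Z$ with $R(Z)=\rho$. A member is {\em absorbed} if its envelope contains an inner separator.
\item Its {\em groups} are sets of demands $W$ with $R(W)\subsetneq\rho$. A P node has one group for each part, consisting of those $W$ for which $R(W)$ lies in the part. A Q node or run has one group for its first part and one for its last, consisting of those $W$ for which $R(W)$ meets the part.
\end{itemize}
A demand {\em misses} a row that is not in its envelope. A group is {\em active} if one of its demands misses a row of $K(\rho)$.

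\begin{definition}
The {\em local problem} of $\rho$ is to assign each unabsorbed member and each active group to an end, subject to the following conditions.
\begin{enumerate}
\item[(L1)] Distinct groups get distinct ends. If $\rho$ is a run, each group gets the end at its own part.
\item[(L2)] If a member $Z$ is assigned to end $e$, then $S_e\subseteq\env(Z)$. If $\rho$ is a node, the same holds for every demand in a group assigned to end $e$.
\item[(L3)] Each member is compatible with the other members at its end, and with every demand of the group at its end.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
A state has a layout if and only if the local problem of every range is solvable.
\end{lemma}
\begin{proof}
Suppose there is a layout. Number the ends of $\rho$ so that the separator at end $e$ contains $S_e$. Every other flank of a column of $\rho$ has a separator that contains an inner separator, and hence $K(\rho)$. So each unabsorbed member lies on an end flank, and we assign it to that end. Likewise, a demand of a group that misses a row of $K(\rho)$ lies on an end flank, necessarily at the end occupied by the group's part. We assign the group to that end. The conditions hold for all these demands because they hold in the layout. The other demands of a group have envelopes that contain $K(\rho)$, so they satisfy (L2) and (L3) automatically.

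Conversely, choose a solution of every local problem. Order the children of each node so that the part of each active group is at the end assigned to the group. Below a Q node, orient each child so that its end $e$ faces $S_e$. Below a P node, orient each child whose group is active so that its end 2 faces outward, and orient the others arbitrarily. Put each absorbed demand on a flank at an inner separator that absorbs it. Put each other demand $Z$ on the assigned end flank of $R(Z)$.

We make the following claim. Let $\sigma$ be $R(W)$ or a node containing it, and let $W$ miss a row $c\in K(\sigma)$. Then $W$ lies at the end $e$ of $\sigma$ assigned to it or to its group, and $S_e(\sigma)\subseteq\env(W)$.

If $\sigma=R(W)$, then $W$ is not absorbed and the claim is (L2). Otherwise let $\tau$ be the child of $\sigma$ containing $R(W)$, or let $\tau=R(W)$ if this is a run of children of $\sigma$. By induction, $W$ lies at an end of $\tau$ whose outer separator does not contain $c$. That outer separator must be one of those defined to be empty. So $W$ belongs to an active group of $\sigma$ and lies at that group's end, and (L2) proves the claim.

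Now suppose an unabsorbed $W$ misses a row $c$ in the separator of its flank. Let $\pi$ be the lowest node containing the two columns adjacent there. If $R(W)$ is a run of children of $\pi$, this contradicts (L2). Otherwise $R(W)$ lies in a child $\sigma$ of $\pi$, and $c\in K(\sigma)$. If $\pi$ is a Q node, this contradicts the claim for $\sigma$. If $\pi$ is a P node, then $c\in K(\pi)$, which contradicts the claim for $\pi$.

It remains to check two demands $Z,W$ on one flank. If $W$ is absorbed, it is a subset of the separator, and so of $\env(Z)$. If neither is absorbed, their ranges share an end, and we may assume $R(W)\subseteq R(Z)$. If the ranges are equal, (L3) applies. If not, either $Z\subseteq K(R(Z))\subseteq\env(W)$, or $W$ belongs to the active group at $Z$'s end and (L3) applies again.
\end{proof}

\section{Finding the sites}\label{sect:sites}

\subsection{Evaluating a local problem}

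\begin{lemma}\label{lem:size}
The ranges, their real members, and the sets $K(\rho)\setminus F$ can be listed in linear time.
\end{lemma}
\begin{proof}
In one fixed ordering, find $R(Z)$ by intersecting the intervals of the rows of $Z$, and locate it in the tree by lowest common ancestors~\cite{HT}. Obtain $K(\rho)\setminus F$ by filtering the set of the next smaller range that begins with the same part. Each set is filtered $O(1)$ times, so it suffices to bound their total size.

For a leaf, $K(\rho)$ is a column. For another node, it lies in the separator between the first two children, and different nodes use different positions in the ordering.

For runs, fix a state with a layout and choose one member $Z$ of each run. If $Z$ is not on an end flank, then $|K(\rho)\setminus F|\le|Z|+1$ by $(\dagger)$. Now consider runs $\rho_1\subset\rho_2\subset\cdots$ with the same rightmost part, whose chosen members $Z_i$ lie at their left ends. Then $K(\rho_1)$ lies in the set $K$ of that part. Also, $K(\rho_{i+1})$ lies in the separator of the flank of $Z_i$, so $|K(\rho_{i+1})\setminus F|\le|Z_i|+1$. Right ends are symmetric.
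\end{proof}

The guards of a piece $A$ affect ranges other than $\{C(A)\}$ only through $D_1\cap D_2$. This set consists of $U(A)$ and the long non-probe portal, if there is one. It is contained in the envelope of every light demand of $A$. We may therefore leave light demands out of all groups.

For a group of $\rho$ and a row $c$, let $\hi(c)$ be the largest size of a real demand of the group that does not contain $c$. Let $\lo(c)$ be the smallest size of one that does. If there is no such demand, the values are $-\infty$ and $+\infty$, respectively. The {\em summary} of the group records:
\begin{itemize}
\item for each $c\in K(\rho)\setminus F$, the values $\hi(c)$ and $\lo(c)$, whether $c$ is a portal of a piece whose guards are in the group, and whether it is a portal that is not long in some such piece;
\item two rows outside $K(\rho)$ with the smallest values of $\lo$, and those values.
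\end{itemize}
If one row outside $K(\rho)$ has a strictly smaller $\lo$ than all the others, call it the {\em leader} of the group. A leader $y$ satisfies $W\setminus K(\rho)=\{y\}$ for some real demand $W$ of the group.

Summaries do not depend on the state, and they take linear time to compute. For the members of one range, we obtain $\hi$ by intersecting them in decreasing order of size. Summaries of unions are obtained by taking maxima and minima and then restricting to the smaller set $K$. Process the nodes from the bottom up, and the runs with a common first or last part in order of length. Each summary is read $O(1)$ times, so Lemma~\ref{lem:size} gives the bound.

Given the labels of the rows in $K(\rho)$, the summary tells us which of them the group misses. It also handles (L3).

\begin{lemma}\label{lem:test}
A member $Z$ is compatible with all demands of a group if and only if
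\begin{enumerate}
\item[(i)] no row of $Z$ is missed by a guard of the group,
\item[(ii)] $\hi(c)\le|Z^\circ|$ for every $c\in Z^\circ$, and
\item[(iii)] every probe $c$ with $\lo(c)\le|Z^\circ|$ belongs to $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (i) handles the guards. A real demand $W$ has at most one non-probe. So if $|W|>|Z^\circ|$, compatibility means $Z^\circ\subseteq W$, which is (ii). If $|W|\le|Z^\circ|$, it means $W^\circ\subseteq Z$, which is (iii).
\end{proof}

\begin{lemma}\label{lem:chains}
Given a list of sets, each with a set of allowed ends, we can decide in linear time whether they can be assigned to allowed ends so that the sets at each end form a chain. We can also find three pairwise incomparable sets in linear time, if they exist.
\end{lemma}
\begin{proof}
Form a matrix whose columns are the sets and their union. Its consecutive-ones orderings correspond to partitions into two chains, one on each side of the union. Next sort the sets by size. The components of the incomparability graph are consecutive in this order. They are separated exactly where the union of the earlier sets lies in the intersection of the later ones. The partition can be changed only by swapping the ends within a component, so the allowed ends can be checked one component at a time.

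For the second claim, let $b(Z)$ be the last set before $Z$ that is not contained in $Z$, if there is one. We find it in $O(|Z|+1)$ time by keeping the elements in order of their most recent occurrence. When we reach a set $W$, let $Z$ be the last earlier set for which $b(Z)$ is defined, and test whether $b(Z),Z,W$ are pairwise incomparable.

Suppose $W$ is the first set that completes an antichain $\{Z_1,Z_2,W\}$. The earlier sets split into two chains, and neither $Z_i$ comes after $Z$. One of them, say $Z_1$, is in the chain of $Z$, so $Z_1\subseteq Z$. The other is in the chain of $b(Z)$. It cannot come after $b(Z)$, since that would give $b(Z)\subseteq Z_2\subseteq Z$. Hence $Z_2\subseteq b(Z)$. Neither $Z$ nor $b(Z)$ is then contained in $W$, and the test succeeds.
\end{proof}

If a row of $F$ spans $\rho$, every row occurring in $\rho$ is in $F\cup P_0$. Its local problem is then the same in all states, so it is solvable. {\em We disregard such ranges from now on.}

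Call an inner or outer separator $S$ of $\rho$ {\em tight} if $S\setminus(K(\rho)\cup F)$ has at most one row. By $(\dagger)$, only a tight separator can lie in the envelope of a member. An outer separator with $|S\setminus F|>|K(\rho)|+1$ need not even be read.

The tight inner separators of all ranges can be listed in linear time. For nodes, we scan the children. A run $\rho$ equals $R(K(\rho))$, and if $S$ is a tight inner separator, $K(\rho)$ is obtained from $S\setminus F$ by deleting at most one row. Deleting a row changes $R(S\setminus F)$ only if that row alone determines one of its ends. So each $S$ yields at most three candidate runs, which we match to the actual runs by radix sorting.

A local problem can now be evaluated as follows, once the relevant labels are known. Discard the absorbed members and find the active groups. If there are more than two, answer no. Otherwise try each assignment of the groups. For each one, find the allowed ends of the members from (L2) and Lemma~\ref{lem:test}, checking containments by counting, and apply Lemma~\ref{lem:chains} to the sets $Z^\circ$. At a leaf $\{C(A)\}$, the guards play the role of the groups. By Lemma~\ref{lem:size}, $O(1)$ evaluations for every range take linear time in all.

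\subsection{Restricting the non-probes}

Call a range a {\em site} if it contains a column that is not ordinary, or if its local problem is unsolvable when all rows occurring in it are probes. Making rows into non-probes only enlarges the envelopes of real demands. So the local problem of a range that is not a site is solvable in every state.

\begin{lemma}\label{lem:nine}
In linear total time we can find, for every site $\rho$, at most nine rows of $K(\rho)$ such that all other rows of $K(\rho)$ are probes in every state that has a layout.
\end{lemma}
\begin{proof}
If $\rho$ has a column that meets $F$, then $K(\rho)\subseteq P_0$. If it contains $C(A)$, then $K(\rho)\setminus P_0$ consists of portals of $A$. Assume that all its columns are ordinary. If $y\in K(\rho)$ is a non-probe, then it is the only non-probe occurring in $\rho$. We compare this situation with the unsolvable one in which there is none.

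For a group $\Gamma$, let $T(\Gamma)$ be the intersection of $K(\rho)$ with all demands of $\Gamma$. Each such demand has a row outside $K(\rho)$, which is a probe in both situations. So a member $Z$ is compatible with all of $\Gamma$ exactly when $Z^\circ\subseteq T(\Gamma)$.

Suppose $\rho$ is a node. Using new elements $m_1,m_2,m_\Gamma$, list the following sets:
\begin{itemize}
\item $S_1+m_1$ and $S_2+m_2$;
\item $Z+m_1+m_2$, for each unabsorbed member $Z$;
\item $T(\Gamma)+m_1+m_2+m_\Gamma$, for each active group $\Gamma$.
\end{itemize}
The local problem is solvable exactly when the list can be partitioned into two chains. By Dilworth's theorem it contains an antichain of size three, which Lemma~\ref{lem:chains} finds.

Making $y$ a non-probe deletes $y$ from all the sets, and removes the members that become absorbed and the groups that become inactive. To destroy the antichain, $y$ must be the only element of one of its six differences, or the only element of $K(\rho)$ absent from one of its three sets. This leaves at most nine choices.

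Suppose $\rho$ is a run. It cannot be reversed on its own, so some row leaves it without spanning it. Say $S_1\not\subseteq K(\rho)$. In both situations no unabsorbed member can use end 1. The failure therefore has one of three forms: a member does not contain $S_2$, two members are incomparable, or a member is not contained in $T(\Gamma)$ for the group at end 2. Sorting the members by size finds such a failure. As before, $y$ must be the only element of a difference of the two sets involved, or the only element of $K(\rho)$ absent from one of them.
\end{proof}

Call a row {\em live} if it is outside $F\cup P_0$ and is not shown to be a probe by Lemma~\ref{lem:nine} at any site. In a state with a layout, every non-probe outside $F$ is live.

\section{Finding a solution}\label{sect:final}

\subsection{The formula}

The {\em variables of a site} $\rho$ are the live rows of the following kinds:
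\begin{enumerate}
\item[(V1)] rows of $K(\rho)$;
\item[(V2)] the row of $S\setminus(K(\rho)\cup F)$, for a tight outer separator $S$;
\item[(V3)] the leaders, if they exist, of the two groups whose smallest real demands are smallest;
\item[(V4)] the row of $S\setminus(K(\rho)\cup F)$, for a tight inner separator $S$.
\end{enumerate}
There are at most thirteen of the first three kinds. A row that is a variable of several sites gives a single Boolean variable, which is true if the row is a non-probe. Each site also has a Boolean variable $a_\rho$. The formula $\Phi$ has three types of constraint.

First, two rows that are adjacent in $G$ are not both true.

Second, unless some inner separator of $\rho$ lies in $K(\rho)\cup F$, there is a clause saying that $a_\rho$ implies some variable of $\rho$ of kind (V4).

Third, the local problem of $\rho$ must be solvable under these conventions:
\begin{itemize}
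\item The non-probes are $F$ and the true variables of $\rho$ of kinds (V1)--(V3).
\item A member $Z$ counts as absorbed when $a_\rho$ is true and $K(\rho)\subseteq\env(Z)$.
\item In Lemma~\ref{lem:test}(iii), at most one row outside $K(\rho)$ may have $\lo(c)\le|Z^\circ|$, and it must be a true variable of kind (V3).
\item At a leaf $\{C(A)\}$, the problem must be solvable for some arrangement that agrees with the labels of the portals.
\end{itemize}
This constraint involves at most fourteen variables. We compute its truth table as in Section~\ref{sect:sites}, answering no whenever the true rows of the site include two that are adjacent in $G$, and write it as $O(1)$ clauses. Thus $\Phi$ is built in linear time.

\begin{lemma}\label{lem:formula}
$\Phi$ is satisfiable. Every satisfying assignment gives, in linear time, a state that has a layout.
\end{lemma}
\begin{proof}
Take a state with a layout and make its non-probe variables true. Make $a_\rho$ true if some inner separator of $\rho$ lies in $K(\rho)\cup N$. By $(\dagger)$, the first two types of constraint hold, and the absorbed members are identified correctly.

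For the third type, use the solution of the local problem that the proof of Lemma~\ref{lem:local} reads from the layout. By $(\dagger)$, condition (L2) depends only on variables of kinds (V1) and (V2). The activity of groups, the compatibility of members, and Lemma~\ref{lem:test}(i) and (ii) depend only on (V1).

For (iii), let $Z$ be a member and $\Gamma$ the group at its end, and suppose $\Gamma$ has real demands $W$ with $|W|\le|Z^\circ|$. Each such $W$ has a row outside $K(\rho)$, so it misses a row of $Z^\circ$ and lies on the same flank as $Z$. Its rows outside $K(\rho)$ are non-probes, since $W^\circ\subseteq Z$. By $(\dagger)$, all these demands together have just one such row, which is therefore the leader of $\Gamma$. Every real demand of an inactive group has size greater than $|K(\rho)^\circ|\ge|Z^\circ|$, and at most two groups are active. So this leader is of kind (V3), as required.

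Conversely, take a satisfying assignment. Let $N$ consist of $F$ and the true rows, and give each piece an arrangement that satisfies the constraint at its leaf. This is a state. At each site, the conventions can only shrink envelopes, absorb fewer members, and strengthen (iii). So the actual local problem is solvable. The other local problems are solvable in every state, and Lemma~\ref{lem:local} gives a layout.
\end{proof}

\subsection{The treewidth of the formula}

For the analysis only, fix a state with a layout. For each site $\rho$ we designate some flanks of its columns as its {\em anchors}.

If $\rho$ is a node, take an end flank. If it is a run, take a flank that carries a member. The variables of kind (V1) are anchored there. A variable of kind (V2) or (V4) is anchored at a flank with the separator that defines it. A leader $y$ is anchored at the flank that carries a demand $W$ of its group with $W\setminus K(\rho)=\{y\}$.

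In every case the variable lies in the column of its anchor. The separator of an anchor is contained in $K(\rho)\cup N$ together with at most one variable. By Lemma~\ref{lem:nine} and $(\dagger)$, it contains at most eleven live rows.

\begin{lemma}\label{lem:ply}
Every column contains $O(1)$ variables.
\end{lemma}
\begin{proof}
First we bound the variables anchored at one flank, with separator $S$. A site for which this is not an end flank has $K(\rho)\subseteq S$. The sites anchored there for which it is an end flank are nested; let $\rho_0$ be the smallest, if there are any. Then $K^*=S\cup K(\rho_0)$ contains $K(\rho)$ for every site anchored there, and it has at most twenty live rows.

A variable anchored there and outside $K^*$ is a leader $y$, with $W\setminus K^*=\{y\}$ for a demand $W$ on this flank. Two different such leaders cannot both be probes, because their demands are compatible. They cannot both be non-probes, by $(\dagger)$. So at most 22 variables are anchored at the flank.

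Now fix a column $C$. Among the gaps between columns, counting the two outer ones, take the nearest to the left of $C$ at which there is an anchor. A variable of $C$ that has an anchor to the left of $C$ is either anchored at this gap or belongs to its separator. There are $O(1)$ such variables. The right side is symmetric.
\end{proof}

\begin{lemma}\label{lem:tw}
The incidence graph of $\Phi$ has treewidth $O(1)$.
\end{lemma}
\begin{proof}
Let $D$ be the set of rows that are probes in the fixed state and are not variables, and let $\Delta(\rho)=K(\rho)\cap D$. If a flank of $C$ with separator $S$ is an anchor of $\rho$, then
\[ S\cap D\subseteq\Delta(\rho)\subseteq C\cap D. \]
The sets $\Delta(\rho)$ of the sites anchored at one flank are nested. Indeed, the sites that end there are nested, and the others have $\Delta(\rho)=S\cap D$.

Form a path with one point for each column $C$, labeled $C\cap D$. On each flank, insert one point for each distinct set $\Delta(\rho)$ anchored there, labeled with that set, in decreasing order going outward. Each row of $D$ occurs in the labels of consecutive points. Now join each point to the next point with the same label. If two of these edges crossed, each of their two labels would contain the other, contradicting the choice of the next point. The resulting graph $O$ is therefore outerplanar and has treewidth at most two.

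Map the vertices of the incidence graph to connected subgraphs of $O$:
\begin{itemize}
\item a row variable to the subpath formed by its columns and their flanks;
\item a clause for an adjacent pair of rows to one column containing both;
\item the variable $a_\rho$ and the $O(1)$ clauses of $\rho$ to the path through the points labeled $\Delta(\rho)$, from the first anchor of $\rho$ to the last.
\end{itemize}
Adjacent vertices are mapped to intersecting subgraphs. It suffices to show that each point is used $O(1)$ times. We can then replace each point in a tree decomposition of $O$ by the vertices that use it.

For the first two kinds of vertex, this is Lemma~\ref{lem:ply}. Suppose a point with label $\Delta$, at a column $C$ or on one of its flanks, is used by a site $\rho$. Then $C\in\rho$, and $K(\rho)$ is the union of $\Delta$ with a subset of $C\setminus(D\cup F)$. The latter set consists of $O(1)$ variables and at most two non-probes. So there are $O(1)$ possibilities for $K(\rho)$.

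Finally, at most three ranges containing $C$ have the same set $K(\rho)$. A run is determined by this set. A node $\sigma$ and its grandparent $\pi$ have different sets. Otherwise every row occurring in $\sigma$ would be confined to $\sigma$ or would span $\pi$. We could then move $\sigma$ to either end of $\pi$, and one of these moves would split the parent of $\sigma$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Given a graph $G$ with $n$ vertices and $m$ edges and disjoint vertex sets $P_0,N_0$, one can decide in $O(n+m)$ time whether $G$ has a probe interval model in which all of $P_0$ are probes and all of $N_0$ are non-probes, and construct such a partition and model if it does. In particular, probe interval graphs can be recognized in linear time without a given partition.
\end{theorem}
\begin{proof}
Suppose a solution exists. We build $H$ and $\Phi$ in linear time. By Lemmas~\ref{lem:formula} and~\ref{lem:tw}, we find a satisfying assignment in linear time. Lemmas~\ref{lem:formula} and~\ref{lem:layout} turn it into a solution. We move $N_0$ into the non-probes and obtain a model from~\cite{MN}.

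On an arbitrary input, we run the same algorithm. We reject if a step cannot be carried out, or if the linear time bound just proved is exceeded. We accept only if the final partition respects $P_0$ and $N_0$ and the algorithm of~\cite{MN} finds a model for it. Thus we accept exactly when the required model exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} Berry, A., Golumbic, M.C., Lipshteyn, M.: Recognizing chordal probe graphs and cycle-bicolorable graphs. SIAM J.\ Discrete Math.\ 21, 573--591 (2007)

\bibitem{Bod} Bodlaender, H.L.: A linear-time algorithm for finding tree-decompositions of small treewidth. SIAM J.\ Comput.\ 25, 1305--1317 (1996)

\bibitem{BL} Booth, K.S., Lueker, G.S.: Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. J.\ Comput.\ Syst.\ Sci.\ 13, 335--379 (1976)

\bibitem{BBI} Brown, D.E., Busch, A.H., Isaak, G.: Linear time recognition algorithms and structure theorems for bipartite tolerance graphs and bipartite probe interval graphs. Discrete Math.\ Theor.\ Comput.\ Sci.\ 12(5), 63--82 (2010)

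\bibitem{CKLP} Chang, G.J., Kloks, T., Liu, J., Peng, S.-L.: The PIGs full monty -- a floor show of minimal separators. In: STACS 2005, pp.\ 521--532. Springer (2005)

\bibitem{Gol} Golumbic, M.C.: Algorithmic Graph Theory and Perfect Graphs. Academic Press, New York (1980)

\bibitem{GL} Grippo, L.N., Lin, M.C.: Structural characterization and efficient recognition of probe diamond-free graphs. arXiv:2605.17080 (2026)

\bibitem{HT} Harel, D., Tarjan, R.E.: Fast algorithms for finding nearest common ancestors. SIAM J.\ Comput.\ 13, 338--355 (1984)

\bibitem{JS} Johnson, J.L., Spinrad, J.P.: A polynomial time recognition algorithm for probe interval graphs. In: SODA 2001, pp.\ 477--486 (2001)

\bibitem{MN} McConnell, R.M., Nussbaum, Y.: Linear-time recognition of probe interval graphs. SIAM J.\ Discrete Math.\ 29, 2006--2046 (2015). arXiv:1307.5547

\bibitem{MS} McConnell, R.M., Spinrad, J.P.: Construction of probe interval models. In: SODA 2002, pp.\ 866--875 (2002)

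\bibitem{MWZ} McMorris, F.R., Wang, C., Zhang, P.: On probe interval graphs. Discrete Appl.\ Math.\ 88, 315--324 (1998)

\bibitem{RTL} Rose, D., Tarjan, R.E., Lueker, G.S.: Algorithmic aspects of vertex elimination on graphs. SIAM J.\ Comput.\ 5, 266--283 (1976)

\bibitem{SS} Samer, M., Szeider, S.: Algorithms for propositional model counting. J.\ Discrete Algorithms 8, 50--64 (2010)

\bibitem{Uehara} Uehara, R.: Canonical data structure for interval probe graphs. In: ISAAC 2004, pp.\ 859--870. Springer (2004)

\bibitem{Zhang} Zhang, P.: Probe interval graph and its applications to physical mapping of DNA. Manuscript (1994)

\end{thebibliography}

\end{document}
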